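\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Conj}[equation]{Conjecture}

\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\gd}{\delta}
\newcommand{\gre}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gth}{\theta}
\newcommand{\tK}{\widetilde{K}}

\begin{document}
\parskip=4pt
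\baselineskip=14pt

\title[Small simplicial models of the torus]
{Small simplicial models of the torus and random lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of vertices needed for a simplicial complex with the
homotopy type of the $d$-dimensional torus. We construct such a complex with
$2^{d/2+o(d)}$ vertices, roughly the square root of the number $2^{d+1}-1$
attained by the triangulation of K\"uhnel and Lassmann. This disproves a
conjecture of Lee, Lim, and Nevo for every $d \ge 250$, and improves
exponentially the upper bound for the covering type of the torus. The complex
is obtained from a random periodic covering of Euclidean space by convex
bodies, by deleting from the nerve the edges that are not shortest modulo the
period lattice.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

In 1988, K\"uhnel and Lassmann \cite{KuLa:88} constructed, for each $d \ge 2$,
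a triangulation of the torus $T^d = (S^1)^d$ with $2^{d+1}-1$ vertices. For
$d=2$ it is the classical torus with seven vertices. Lutz conjectured that no
triangulation of $T^d$ has fewer vertices \cite[Conjecture 21]{Lut:05}, and
Lee, Lim, and Nevo have recently settled the case $d=3$ \cite{LLN:26}. As a
route to all dimensions, they proposed that the bound is already forced by
cohomology.

\begin{Conj} \label{c.lln} \cite[Conjecture 4.1]{LLN:26}
A simplicial complex whose cohomology ring is isomorphic to that of $T^d$ has
at least $2^{d+1}-1$ vertices.
\end{Conj}

In particular, the conjecture would determine the least number of vertices of
a simplicial complex homotopy equivalent to $T^d$, that is, of a simplicial
classifying space for $\Z^d$. This number is the covering type $\ct(T^d)$ of
Karoubi and Weibel (see \cite{KaWe:16} and \cite{GMP:20}). To our knowledge,
no upper bound for $\ct(T^d)$ better than $2^{d+1}-1$ has been available.

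We show here that Conjecture \ref{c.lln} fails by an exponential factor, even
for complexes with the homotopy type of the torus. Our main result is as
follows, where $\log$ is the natural logarithm.

\begin{Thm} \label{t.mainintro} (see Theorem \ref{t.main})
For every $d \ge 250$, there is a simplicial complex homotopy equivalent to
$T^d$ with at most
$$
4000\, d^4\, e^{\sqrt{d \log (45 d)}}\; 2^{d/2}
$$
vertices, and this number is less than $2^d$. Hence
$\ct(T^d) \le (\sqrt{2}+o(1))^d$, and Conjecture \ref{c.lln} is false for
every $d \ge 250$.
\end{Thm}

If one asks only for the cohomology ring of $T^d$ over a given field, then the
complex may be taken to be $d$-dimensional (see Corollary \ref{c.dimension}).

To see where the exponent $d/2$ comes from, it helps to look first at the
usual nerve construction. Let $\gL \subset \R^d$ be a lattice of covolume one,
let $C$ be a convex body with $C=-C$, and let $X$ be a union of $N$ cosets of
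$\gL$ such that the translates $v + C$, $v \in X$, cover $\R^d$. The nerve of
this covering is contractible, so its quotient by $\gL$ is a cell complex with
$N$ vertices that is homotopy equivalent to $T^d$. The quotient need not be a
simplicial complex, since two vertices may be joined by several edges. The
edge vectors of the nerve lie in $C - C = 2C$, so one can exclude multiple
edges by requiring that $2C$ inject into $\R^d/\gL$. But then
$\vol(C) \le 2^{-d}$, and $N \ge 2^d$.

We make use of the fact that most points of $2C$ are very unlikely to occur as
differences. The difference of two random points of a ball of radius $r$ has
length close to $\sqrt{2}\, r$, and not $2r$. Accordingly, we find a lattice
with open Voronoi cell $V$ and a convex body $G$ of volume $2^{-d/2-o(d)}$
such that
\begin{equation} \label{e.introadapted}
z - z' \in V \quad \mbox{for every } z \in G \mbox{ and most } z' \in G.
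\end{equation}
We let $C$ be a slightly smaller copy of $G$, choose $X$ at random, and delete
from the nerve every simplex having an edge vector outside $V$. After this
deletion the quotient is a simplicial complex. Many simplices may be lost, but
\eqref{e.introadapted} implies that near each point of $\R^d$ what remains is
a cone, and we show that this suffices to preserve the homotopy type.

Several earlier results are related to ours. The cup length of the torus gives
the lower bound $\ct(T^d) \ge (d+1)(d+2)/2$ (see \cite{ArMa:91} and
\cite{GMP:20}), and Avvakumov and Karasev \cite{AvKa:21} proved that a
triangulation of $T^d$ has at least $2^d$ faces of dimension $d$. Frick and
Superdock \cite{FrSu:21} realized $\Z^d$ as the fundamental group of a complex
with $O(d)$ vertices, with no requirement on the higher homotopy groups. For
real projective space, Adiprasito, Avvakumov, and Karasev \cite{AAK:22} found
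triangulations with subexponentially many vertices.

Our tools come from coding theory and from the theory of coverings. The choice
of $\gL$ follows the averaging argument by which lattice codes are shown to
correct typical errors, due to Poltyrev \cite{Pol:94} and Loeliger
\cite{Loe:97}, and the passage from a ball to $G$ is a form of expurgation.
The choice of $X$ follows the random covering method of Rogers \cite{Rog:57}
and Erd\H{o}s and Rogers \cite{ErRo:62}. For the topology of nerves of random
balls in a fixed dimension, see Kahle \cite{Kah:11}.

We emphasize that our construction controls only the homotopy type. It does
not produce a manifold, and we do not decide Lutz's conjecture on
triangulations. Theorem \ref{t.mainintro} does show that this conjecture
cannot be proved in high dimensions by a lower bound depending only on the
homotopy type.

The paper is arranged as follows. In Section \ref{s.complex}, we define the
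complex and give a criterion for it to be homotopy equivalent to the torus. In
Section \ref{s.body}, we construct the lattice $\gL$ and the body $G$. In
Section \ref{s.vertices}, we verify the criterion for a random set of vertices
and deduce the main theorem. In Section \ref{s.constant}, we show that the
constant $\sqrt{2}$ cannot be lowered by another choice of $\gL$ and $G$.

\section{A periodic simplicial complex} \label{s.complex}

This section attaches a finite simplicial complex to a lattice, a periodic
point set, and a convex body, and determines its homotopy type under a local
hypothesis.

\subsection{Preliminaries} \label{s.prelim}
Throughout, $d \ge 2$. By a {\it body} we mean a compact convex subset $C$ of
$\R^d$ with nonempty interior such that $C = -C$. Note that
$aC + bC = (a+b)C$ for $a,b \ge 0$. Let $\gL \subset \R^d$ be a lattice, and
let
\begin{equation} \label{e.voronoi}
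V = V(\gL) = \{ z \in \R^d : |z| < |z - \gl| \mbox{ for all }
\gl \in \gL - \{0\} \}
\end{equation}
be its open Voronoi cell. The set $V$ is convex, $V = -V$, and $0 \in V$. It
contains at most one point of each coset of $\gL$, and its volume is the
covolume of $\gL$. We call $\gL$ {\it unimodular} if its covolume is one.

Simplicial complexes are abstract, so that a simplex is determined by its
vertices. We write $|L|$ for the geometric realization of $L$ and $\sd L$ for
its barycentric subdivision. We will use the carrier lemma, which is proved by
induction over skeleta (see \cite[Lemma 10.1]{Bjo:95}).

\begin{Lem} \label{l.carrier}
Let $L$ and $L'$ be simplicial complexes. Suppose that to each simplex $\tau$
of $L$ is assigned a contractible subcomplex $\Gamma(\tau)$ of $L'$, with
$\Gamma(\tau') \subset \Gamma(\tau)$ whenever $\tau' \subset \tau$. Then there
is a continuous map $f:|L| \to |L'|$ such that
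$f(|\tau|) \subset |\Gamma(\tau)|$ for all $\tau$, and any two such maps are
homotopic.
\end{Lem}

\subsection{The complex and its quotient} \label{s.quotient}
For the rest of this section we fix a lattice $\gL$, a body $C$, and a set
$X \subset \R^d$ which is a union of finitely many cosets of $\gL$. Two points
$u,v \in \R^d$ are called {\it compatible} if $u - v \in V$. This relation is
reflexive and symmetric. For a finite nonempty subset $\gs$ of $X$, let
$$
C_\gs = \bigcap_{v \in \gs} (v + C).
$$
This set is convex, and $x \in C_\gs$ if and only if $\gs \subset x + C$.

\begin{Def} \label{d.complex}
Let $\tK$ be the simplicial complex with vertex set $X$ whose simplices are
the finite nonempty sets $\gs$ of pairwise compatible points such that
$C_\gs \ne \emptyset$. Let $K = K(\gL, X, C)$ be the simplicial complex with
vertex set $X/\gL$ whose simplices are the images of the simplices of $\tK$.
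\end{Def}

The lattice $\gL$ acts on $\tK$ by translation.

\begin{Lem} \label{l.quotient}
The natural map $|\tK|/\gL \to |K|$ is a homeomorphism, and $|\tK| \to |K|$ is
a regular covering with group $\gL$.
\end{Lem}

\begin{proof}
Every simplex containing a vertex $v$ is a subset of $v+V$, and $v + V$
injects into $\R^d/\gL$. Thus each simplex of $\tK$ maps injectively to
$X/\gL$. Suppose that $\gs$ and $\gs'$ have the same image. After translating
$\gs'$ by an element of $\gL$, we may assume that they share a vertex $v$.
Then both lie in $v+V$, so $\gs = \gs'$. Hence the simplices of $K$ correspond
bijectively to the $\gL$-orbits of simplices of $\tK$, which gives the first
assertion. If $\gl \in \gL - \{0\}$, then $v$ and $v+\gl$ are not compatible,
so their open stars are disjoint. The open stars of vertices cover $|\tK|$,
and the second assertion follows.
\end{proof}

\subsection{The homotopy type} \label{s.homotopy}
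For $S \subset \R^d$, let $\tK(S)$ be the subcomplex of $\tK$ consisting of
the simplices $\gs$ such that $C_\gs \cap S \ne \emptyset$. If $S' \subset S$,
then $\tK(S') \subset \tK(S)$.

\begin{Def} \label{d.apex}
Let $S \subset \R^d$ be nonempty. A point $u \in X$ is an {\it apex} for $S$
if $S \subset u + C$ and $u$ is compatible with every point of
$X \cap (S + C)$.
\end{Def}

\begin{Lem} \label{l.cone}
If $S$ has an apex, then $\tK(S)$ is contractible.
\end{Lem}

\begin{proof}
Let $u$ be an apex for $S$. It is a vertex of $\tK(S)$. Let
$\gs \in \tK(S)$, and choose $x \in C_\gs \cap S$. Then
$\gs \subset x + C \subset S + C$, so the points of $\gs \cup \{u\}$ are
pairwise compatible. Since $x \in u + C$, we have
$x \in C_{\gs \cup \{u\}}$. Thus $\gs \cup \{u\} \in \tK(S)$, and $\tK(S)$ is
a cone.
\end{proof}

The next result replaces the nerve theorem in our setting. Its proof adapts
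the standard carrier argument for that theorem.

\begin{Prop} \label{p.criterion}
Suppose there is $\eta > 0$ such that every nonempty subset of $\R^d$ of
diameter at most $\eta$ has an apex. Then $\tK$ is contractible, and $|K|$ is
homotopy equivalent to $T^d$.
\end{Prop}

\begin{proof}
Triangulate $\R^d$ by simplices of diameter at most $\eta/4$. By Lemmas
\ref{l.cone} and \ref{l.carrier}, there is a continuous map
$\psi: \R^d \to |\tK|$ such that
\begin{equation} \label{e.psi}
\psi(F) \subset |\tK(F)|
\end{equation}
for every closed simplex $F$ of this triangulation. Let $L$ be a finite
subcomplex of $\tK$. We will show that the inclusion $|L| \to |\tK|$ factors
through $\psi$ up to homotopy.

For each $\gs \in L$, choose $x_\gs \in C_\gs$. Let $g: |L| \to \R^d$ be the
map which sends the barycenter of $\gs$ to $x_\gs$ and is affine on each
simplex of $\sd L$. A point $a \in |L|$ lies in a unique open simplex of
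$\sd L$, given by a chain $\gs_0 \subset \dots \subset \gs_j$, and we put
$\gs(a) = \gs_0$. Each $x_{\gs_i}$ lies in the convex set $C_{\gs_0}$, so
\begin{equation} \label{e.g}
g(a) \in C_{\gs(a)}.
\end{equation}
Let $L'$ be a subdivision of $\sd L$ so fine that $g(|\tau|)$ has diameter at
most $\eta/2$ for every $\tau \in L'$. For each vertex $a$ of $L'$, choose a
vertex $\phi(a)$ of $\gs(a)$.

Let $\tau \in L'$. Then $|\tau|$ lies in a closed simplex of $\sd L$, given by
a chain $\gs_0 \subset \dots \subset \gs_j$, and for each vertex $a$ of $\tau$
the simplex $\gs(a)$ is a member of this chain. Let $b$ be a vertex of $\tau$
for which $\gs(b)$ is largest. Then
\begin{equation} \label{e.phi}
\phi(\tau) \subset \gs(b) \subset \gs_j.
\end{equation}
Hence $\phi: L' \to L$ is a simplicial map. Since $|\tau|$ and $|\phi(\tau)|$
both lie in $|\gs_j|$, the map $\phi$ is homotopic to the identity of $|L|$.

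Let $S_\tau$ be the closed $\eta/4$-neighborhood of $g(|\tau|)$. Its diameter
is at most $\eta$, so $\tK(S_\tau)$ is contractible, and these subcomplexes
increase with $\tau$. By \eqref{e.g} and \eqref{e.phi}, the point
$g(b) \in S_\tau$ lies in $C_{\phi(\tau)}$, so $\phi(\tau) \in \tK(S_\tau)$.
Every simplex $F$ meeting $g(|\tau|)$ is contained in $S_\tau$, so
$\psi(g(|\tau|)) \subset |\tK(S_\tau)|$ by \eqref{e.psi}. Lemma
\ref{l.carrier} now shows that $\phi$ and $\psi \circ g$ are homotopic as maps
to $|\tK|$.

Since $\R^d$ is contractible, the inclusion of every finite subcomplex in
$|\tK|$ is null-homotopic. Thus $|\tK|$ is connected and all of its homotopy
groups vanish, so it is contractible. By Lemma \ref{l.quotient}, $|K|$ is then
an Eilenberg--MacLane space of type $(\Z^d,1)$, and hence is homotopy
equivalent to $T^d$.
\end{proof}

\section{A convex body adapted to a lattice} \label{s.body}

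We now make condition \eqref{e.introadapted} precise, and show that it can be
satisfied by a body of volume close to $2^{-d/2}$.

\begin{Def} \label{d.adapted}
Let $0 < \gth < 1$. A body $G$ is {\it $\gth$-adapted} to the lattice $\gL$ if
$G \subset V(\gL)$ and, for every $z \in G$,
$$
\vol \{ z' \in G : z - z' \notin V(\gL) \} \le \gth \vol(G).
$$
\end{Def}

We need two standard results. The first is the mean value theorem of Siegel.

\begin{Thm} \label{t.siegel} \cite{Sie:45}
Let $f:\R^d \to \R$ be continuous with compact support. The average of
$\sum_{\gl \in \gL - \{0\}} f(\gl)$, with respect to the invariant probability
measure on the space of unimodular lattices $\gL$, is $\int_{\R^d} f$.
\end{Thm}

The second is the bound for the measure of a spherical cap
\cite[Lemma 2.2]{Bal:97}, which we use in the following form. If $Z$ and $Z'$
are independent and uniformly distributed in a ball centered at the origin,
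and $\alpha$ is the angle between them, then for $t \ge 0$,
\begin{equation} \label{e.cap}
\PP(\cos \alpha \ge t) = \PP(\cos \alpha \le -t) \le e^{-d t^2/2}.
\end{equation}

\begin{Lem} \label{l.lattice}
Let $0 < \gre < 1$. There are a unimodular lattice $\gL$ and a closed ball $B$
centered at the origin such that
\par\noindent (1)
$\vol(B) \ge \gre\, 2^{-d/2} \exp\bigl(-\sqrt{(d/2) \log(1/\gre)}\,\bigr)$;
\par\noindent (2) if $Z$ and $Z'$ are independent and uniformly distributed in
$B$, then $\PP(Z - Z' \notin V(\gL)) \le 2 \gre$.
\end{Lem}

\begin{proof}
Let $\rho$ be the radius of a ball of volume $\gre$, let
$t = \sqrt{2 \log(1/\gre)/d}$, and let $B$ have radius
$r = \rho/\sqrt{2(1+t)}$. Then
$$
\vol(B) = \gre\, 2^{-d/2} (1+t)^{-d/2} \ge \gre\, 2^{-d/2} e^{-td/2},
$$
which is (1).

Let $W = Z - Z'$. If $\cos \alpha \ge -t$, then
$|W|^2 \le 2r^2(1+t) = \rho^2$. Hence $\PP(|W| > \rho) \le \gre$ by
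\eqref{e.cap}. The function $f(y) = \PP(|W - y| \le \rho)$ is continuous and
has compact support, and its integral is $\gre$ by Fubini's theorem. By
Theorem \ref{t.siegel}, there is a unimodular lattice $\gL$ with
$\sum_{\gl \in \gL - \{0\}} f(\gl) \le \gre$. If $|W| \le \rho$ and
$W \notin V(\gL)$, then by \eqref{e.voronoi} some nonzero $\gl \in \gL$
satisfies $|W - \gl| \le |W| \le \rho$. Therefore
$$
\PP(W \notin V(\gL)) \le \PP(|W| > \rho) + \sum_{\gl \in \gL - \{0\}} f(\gl)
\le 2 \gre. \qedhere
$$
\end{proof}

Part (2) is a statement about an average point $Z$, whereas Definition
\ref{d.adapted} concerns every point. We therefore discard the points of $B$
that behave badly. The essential observation is that the remaining set is
convex.

\begin{Thm} \label{t.body}
Let $0 < \gth < 1$. There are a unimodular lattice $\gL$ and a body $G$ which
is $\gth$-adapted to $\gL$ such that
$$
\vol(G) \ge \frac{\gth}{16}\, 2^{-d/2}
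\exp\bigl(-\sqrt{(d/2) \log(8/\gth)}\,\bigr).
$$
\end{Thm}

\begin{proof}
Take $\gL$ and $B$ from Lemma \ref{l.lattice} with $\gre = \gth/8$. For
$z \in \R^d$, let $D_z = (z + B) \cap V$, and put
$$
h(z) = \PP(z - Z' \in V) = \frac{\vol(D_z)}{\vol(B)}, \qquad
G = \{ z \in B : h(z) \ge 1 - \gth/2 \}.
$$
The function $h$ is continuous and even, so $G$ is compact and $G = -G$. The
mean of $1 - h$ over $B$ is at most $2\gre = \gth/4$. Markov's inequality
gives $\vol(G) \ge \vol(B)/2$, and the asserted bound on $\vol(G)$ follows.

Let $z_0, z_1 \in G$, and let $z = (1-s)z_0 + s z_1$ with $0 \le s \le 1$.
Since $B$ and $V$ are convex, $D_z$ contains $(1-s) D_{z_0} + s D_{z_1}$. The
Brunn--Minkowski inequality gives
$$
h(z)^{1/d} \ge (1-s) h(z_0)^{1/d} + s\, h(z_1)^{1/d} \ge (1 - \gth/2)^{1/d}.
$$
Thus $G$ is convex. As it has positive volume, it is a body.

Now let $z \in G$, and let $E = \{ z' \in B : z - z' \in V \}$. Then
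$$
\vol(G \setminus E) \le \vol(B \setminus E) \le \frac{\gth}{2} \vol(B)
\le \gth \vol(G),
$$
which is the inequality in Definition \ref{d.adapted}. Finally, $E$ occupies
more than half of $B$, so there is a point $z' \in E \cap (-E)$. Then
$z - z'$ and $z + z'$ both lie in $V$, and so does their midpoint $z$. Hence
$G \subset V$.
\end{proof}

\section{The choice of vertices} \label{s.vertices}

It remains to find a small periodic set $X$ to which Proposition
\ref{p.criterion} applies. We first show that a random set provides an apex
near a given point with very high probability, and then let the point run over
a net.

\subsection{An apex near a given point} \label{s.local}
Let $\gL$ be a unimodular lattice, and let $G$ be a body which is
$\gth$-adapted to $\gL$. Choose $N$ points of $\R^d/\gL$ independently and
uniformly, and let $X$ be their preimage in $\R^d$. Put
$$
q = \vol(G), \qquad \mu = Nq, \qquad \gd = \frac{1}{4d}.
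$$

\begin{Def} \label{d.served}
A point $y \in \R^d$ is {\it served} by $X$ if some point of
$X \cap (y + (1-2\gd)G)$ is compatible with every point of $X \cap (y + G)$.
\end{Def}

This property depends only on the class of $y$ modulo $\gL$. We will use the
Chernoff bounds \cite[Theorems 4.4 and 4.5]{MiUp:05}: a binomial random
variable $M$ with mean $m$ satisfies
\begin{equation} \label{e.chernoff}
\PP(M \ge 2m) \le e^{-m/3}, \qquad \PP(M \le m/2) \le e^{-m/8}.
\end{equation}

\begin{Lem} \label{l.served}
Suppose that $\gth \mu \le 1/250$. Then for each $y \in \R^d$, the probability
that $y$ is not served by $X$ is at most $4 e^{-\mu/16}$.
\end{Lem}

\begin{proof}
Since $G \subset V$, the set $y + G$ injects into $\R^d/\gL$. Let $M$ and $M'$
be the numbers of chosen points having a lift in $y+G$ and in $y + (1-2\gd)G$,
respectively. These are binomial random variables. The mean of $M$ is $\mu$,
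and the mean of $M'$ is $(1 - \frac{1}{2d})^d \mu \ge \mu/2$. By
\eqref{e.chernoff},
\begin{equation} \label{e.counts}
\PP(M > 2\mu) \le e^{-\mu/3}, \qquad \PP(M' \le \mu/4) \le e^{-\mu/16}.
\end{equation}

Condition on which of the $N$ points have a lift in $y+G$, and assume that
$M \le 2\mu$. The lifts $z_1, \dots, z_M$ are then independent and uniformly
distributed in $y + G$. Call an index $i$ {\it left-bad} if $z_i$ is
incompatible with $z_j$ for some $j < i$, and {\it right-bad} if $z_i$ is
incompatible with $z_j$ for some $j > i$. Whatever the values of
$z_1, \dots, z_{i-1}$, Definition \ref{d.adapted} shows that $i$ is left-bad
with conditional probability at most $\gth M$. Hence any $k$ given indices are
all left-bad with probability at most $(\gth M)^k$. For
$k = \lceil \mu/8 \rceil$, the probability that there are at least $k$
left-bad indices is therefore at most
\begin{equation} \label{e.bad}
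\binom{M}{k} (\gth M)^k \le \Bigl( \frac{e \gth M^2}{k} \Bigr)^k
\le (32 e \gth \mu)^k \le e^{-k} \le e^{-\mu/8},
\end{equation}
since $32 e^2 < 250$. By symmetry, the same bound holds for right-bad indices.

By \eqref{e.counts} and \eqref{e.bad}, outside an event of probability at most
$$
e^{-\mu/3} + e^{-\mu/16} + 2 e^{-\mu/8} \le 4 e^{-\mu/16},
$$
we have $M' > \mu/4$, while fewer than $\mu/8$ indices are left-bad and fewer
than $\mu/8$ are right-bad. In that case there is an index $i$, neither
left-bad nor right-bad, with $z_i \in y + (1-2\gd)G$. The point $z_i$ is
compatible with all of $z_1, \dots, z_M$, so $y$ is served.
\end{proof}

\begin{Rem} \label{r.every}
The proof uses the inequality of Definition \ref{d.adapted} at every point of
$G$. An estimate on average would leave open the possibility that one point is
incompatible with all of the others, and would not give a failure probability
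that is exponentially small in $\mu$.
\end{Rem}

\subsection{The main theorem} \label{s.mainthm}
Let
$$
\Phi(d) = 4000\, d^4\, e^{\sqrt{d \log(45 d)}}.
$$
The function $d^{-1} \log \Phi(d)$ is decreasing for $d \ge 3$, and
$\log \Phi(250) < 79 < 125 \log 2$. Thus
\begin{equation} \label{e.phismall}
\Phi(d) < 2^{d/2} \quad \mbox{for } d \ge 250.
\end{equation}

\begin{Thm} \label{t.main}
For $d \ge 250$, there is a simplicial complex $K$ with at most
$\Phi(d)\, 2^{d/2} < 2^d$ vertices such that $|K|$ is homotopy equivalent to
$T^d$.
\end{Thm}

\begin{proof}
Apply Theorem \ref{t.body} with $\gth = 1/(250 d^2)$ to obtain $\gL$ and $G$.
Since $8/\gth = 2000 d^2 \le (45 d)^2$, the volume $q$ of $G$ satisfies
\begin{equation} \label{e.q}
\frac{1}{q} \le \frac{\Phi(d)}{d^2}\, 2^{d/2} < 2^d.
\end{equation}
Also $q \le \vol(V) = 1$. Let $N = \lfloor d^2/q \rfloor$. Then
$N \le \Phi(d)\, 2^{d/2}$ and $d^2 - 1 \le \mu \le d^2$. In particular,
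$\gth \mu \le 1/250$.

Choose a maximal family of pairwise disjoint translates of
$\inte(\frac{\gd}{2} G)$ in $\R^d/\gL$, and let $Y \subset \R^d$ be the
preimage of the set of their centers. Each translate has volume
$(\gd/2)^d q$, because $\frac{\gd}{2} G \subset V$. By \eqref{e.q}, the set
$Y$ consists of at most $(8d)^d/q \le (16 d)^d$ cosets of $\gL$. By
maximality, the open sets $y + \inte(\gd G)$, $y \in Y$, cover $\R^d$. This
covering is periodic, so it has a Lebesgue number: there is $\eta > 0$ such
that every set of diameter at most $\eta$ lies in $y + \gd G$ for some
$y \in Y$.

Choose $X$ at random as in Section \ref{s.local}. By Lemma \ref{l.served}, the
probability that some point of $Y$ is not served is at most
$$
4\, (16 d)^d\, e^{-(d^2-1)/16}.
$$
This is less than one, since $d/16 > \log(16 d) + 1$ for $d \ge 250$. We may
therefore fix a set $X$, consisting of at most $N$ cosets of $\gL$, which
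serves every point of $Y$.

Let $C = (1-\gd)G$ and $K = K(\gL, X, C)$. Then $K$ has at most $N$ vertices.
Let $S$ be a nonempty set of diameter at most $\eta$, and choose $y \in Y$
with $S \subset y + \gd G$. Since $y$ is served, there is a point
$u \in X \cap (y + (1-2\gd)G)$ which is compatible with every point of
$X \cap (y+G)$. We have
$$
S \subset u + (1-2\gd)G + \gd G = u + C, \qquad
S + C \subset y + \gd G + (1-\gd)G = y + G.
$$
Thus $u$ is an apex for $S$, and Proposition \ref{p.criterion} shows that
$|K|$ is homotopy equivalent to $T^d$.
\end{proof}

\begin{Cor} \label{c.false}
For every $d \ge 250$, Conjecture \ref{c.lln} is false, whatever the
coefficient ring. Moreover,
$$
\ct(T^d) \le 2^{d/2 + O(\sqrt{d \log d})}.
$$
\end{Cor}

The dimension of $K$ may be larger than $d$. Over a field, the conjecture is
not repaired by restricting the dimension.

\begin{Cor} \label{c.dimension}
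Let $\F$ be a field and let $d \ge 250$. There is a $d$-dimensional simplicial
complex $K'$ with at most $\Phi(d)\, 2^{d/2}$ vertices such that
$H^*(K', \F)$ and $H^*(T^d, \F)$ are isomorphic as graded rings.
\end{Cor}

\begin{proof}
Let $K$ be as in Theorem \ref{t.main}, and let $\omega$ be a simplicial
cocycle representing a generator of $H^d(K,\F) \cong \F$. Let $B_{d-1}$ be the
space of $(d-1)$-boundaries of $K$. Since $\omega$ is nonzero on some cycle,
the map
$$
(\partial, \omega): C_d(K, \F) \to B_{d-1} \oplus \F
$$
is surjective. Choose a set of oriented $d$-simplices whose images form a
basis of the target, and let $K'$ be their union with the $(d-1)$-skeleton of
$K$. Then $K'$ has the same cycles and boundaries as $K$ in degrees less than
$d$, and $\omega$ maps the space of $d$-cycles of $K'$ isomorphically onto
$\F$. Neither complex has homology in degrees greater than $d$. Hence the
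inclusion $K' \subset K$ induces an isomorphism on homology with coefficients
in $\F$, and therefore an isomorphism of cohomology rings.
\end{proof}

\begin{Rem} \label{r.lutz}
If Lutz's conjecture is true, then by Theorem \ref{t.main} the least number of
vertices in a triangulation of $T^d$ exceeds $\ct(T^d)$ by a factor of at
least $2^{d/2 - o(d)}$.
\end{Rem}

\section{The constant $\sqrt{2}$} \label{s.constant}

The lattice and the body in Theorem \ref{t.body} were obtained by averaging,
and one may ask whether a special choice would lower the base of the
exponential in Theorem \ref{t.main}. We end by showing that it would not.

\begin{Prop} \label{p.sharp}
Let $d \ge 16$ and $\gth \le 1/2$. If a body $G$ is $\gth$-adapted to a
unimodular lattice, then
$$
\vol(G) \le e^{3 + 2\sqrt{d}}\; 2^{-d/2}.
$$
\end{Prop}

\begin{proof}
Let $G^*$ and $V^*$ be the balls centered at the origin with the same volumes
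as $G$ and $V$, and let $r$ and $\rho$ be their radii. Since $\vol(V) = 1$, we
have $\vol(G) = (r/\rho)^d$. The rearrangement inequality of Riesz
\cite[Theorem 3.7]{LiLo:01} gives
$$
\int_G \int_G 1_V(z - z')\, dz\, dz' \le
\int_{G^*} \int_{G^*} 1_{V^*}(z - z')\, dz\, dz'.
$$
The left side is at least $\vol(G)^2/2$. Hence, if $Z$ and $Z'$ are
independent and uniformly distributed in $G^*$, then
$\PP(|Z - Z'| \le \rho) \ge 1/2$.

Each of the events $|Z| < r e^{-3/d}$ and $|Z'| < r e^{-3/d}$ has probability
$e^{-3}$, and $\PP(\cos \alpha \ge 2/\sqrt{d}) \le e^{-2}$ by \eqref{e.cap}.
Since $2e^{-3} + e^{-2} < 1/2$, there is an outcome with $|Z - Z'| \le \rho$
for which none of these three events occurs. For this outcome,
$$
\rho^2 \ge |Z - Z'|^2 \ge 2 |Z|\, |Z'| (1 - \cos \alpha)
\ge 2 r^2 e^{-6/d} \bigl(1 - 2/\sqrt{d}\,\bigr).
$$
As $1 - s \ge e^{-2s}$ for $0 \le s \le 1/2$, it follows that
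$(r/\rho)^d \le 2^{-d/2} e^{3 + 2\sqrt{d}}$.
\end{proof}

\begin{Rem} \label{r.limit}
Under the hypothesis of Proposition \ref{p.criterion}, the translates $v + C$,
$v \in X$, cover $\R^d$. Thus, if $C$ is contained in a body $G$ as in
Proposition \ref{p.sharp}, then $K(\gL, X, C)$ has at least
$1/\vol(G) \ge 2^{d/2 - O(\sqrt{d})}$ vertices. This bound applies only to our
construction. We do not know whether $\ct(T^d)$ itself grows exponentially
with $d$.
\end{Rem}

\end{document}
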